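\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,url,microtype}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Question}{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{Theorem}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}^2}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\del}{\partial}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Curves Intersecting at Most Once]{Curves on Surfaces Intersecting at Most Once: Projective Lines and Hyperbolic Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Let $N_1(S_g)$ be the largest number of homotopically distinct essential simple closed curves on the closed orientable surface of genus $g$ that pairwise intersect at most once. For $g\ge3$ we show that
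\[
4g^2-3\le N_1(S_g)\le 10g^2-3g-1.
\]
The previous bounds had leading coefficients $1$ and $8064$. The lower bound comes from lines in the projective plane. The upper bound comes from a positivity theorem for the angles between closed geodesics, which holds with no restriction on intersection numbers.

\tableofcontents

\section{Introduction}
The closed orientable surface $S_g$ of genus $g\ge2$ carries at most $3g-3$ disjoint, homotopically distinct, essential simple closed curves. Juvan, Malni\v{c} and Mohar \cite{Juvan} proved that the count stays finite if any two curves may intersect up to $k$ times. Farb and Leininger later drew attention to the problem of finding it for $k=1$.

\begin{Definition}
Let $S$ be a closed connected oriented surface with a finite, possibly empty, set of punctures removed, and let $\chi<0$ be its Euler characteristic. A \emph{curve} on $S$ is an unoriented simple closed curve that is homotopic neither to a point nor into a puncture. A family $\Gamma$ of curves is a \emph{$1$-system} if:
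\begin{enumerate}
\item no two of its members are homotopic, and
\item any two of its members have representatives meeting in at most one point.
\end{enumerate}
We write $N_1(S)$ for the largest size of a $1$-system on $S$.
\end{Definition}

Several versions of this problem for arcs have been solved exactly. Przytycki \cite{Przytycki} found the answer $2|\chi|(|\chi|+1)$ for arcs intersecting at most once. Arcs intersecting at most twice were counted on punctured spheres by Smith and Przytycki \cite{Smith}, and on punctured disks by Bar-Natan \cite{BarNatan}.

Much less is known for closed curves. Malestein, Rivin and Theran \cite{Malestein} proved that $N_1(S_2)=12$, and gave an exponential upper bound in general. This was lowered to $O(g^3)$ in \cite{Przytycki}, to $O(g^3/(\log g)^2)$ in \cite{ABG}, and to $O(g^2\log g)$ in \cite{Greene}. Aougab and Gaster \cite{AG} then reached the correct order of growth with the bound $2016|\chi|^2+338|\chi|$. Together with the construction in \cite{Malestein}, which to our knowledge is asymptotically the largest in the literature, this gives
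\[
g^2+O(g)\le N_1(S_g)\le 8064g^2+O(g).
\]
In genus $3$, Leininger and Przytycki found a $1$-system of $33$ curves, and Zhai \cite{Zhai} showed that no curve can be added to it.

We determine $N_1(S_g)$ to within a factor of $\frac52$ in every genus.

\begin{Theorem}\label{Main_Theorem}
For every $g\ge3$,
\[
4g^2-3\le N_1(S_g)\le 10g^2-3g-1.
\]
\end{Theorem}

For $g=3$ the lower bound is $33$. It may be the exact value in every genus $g\ge3$, but we do not prove this, and the leading coefficient remains undetermined.

The earlier polynomial upper bounds all use Przytycki's theorem on arcs or adapt its proof. Ours instead estimates the signature of one quadratic form in two ways. Throughout, hyperbolic metrics are complete and have no cusps, so that punctures become funnels.

\begin{Definition}
Let $\Gamma$ be a finite family of pairwise non-homotopic curves, realized as geodesics of a hyperbolic metric on $S$. The \emph{angle form} is the symmetric bilinear form on $\R^\Gamma$ given by
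\[
B(c,d)=\sum_{\substack{\gamma,\delta\in\Gamma\\ \gamma\ne\delta}}c_\gamma d_\delta\sum_{p\in\gamma\cap\delta}\sin^2\theta_p,
\]
where $\theta_p$ is the angle between $\gamma$ and $\delta$ at $p$.
\end{Definition}

The matrix of $B$ has zero diagonal. Even so, for a suitable metric all but $3|\chi|$ of its eigenvalues are positive, however large $\Gamma$ is and however often its members intersect.

\begin{Theorem}\label{Angle_Theorem}
Suppose that $S$ has at least one puncture, and let $\Gamma$ be any finite family of pairwise non-homotopic curves on $S$. There is a hyperbolic metric on $S$ whose angle form is positive definite on a subspace of $\R^\Gamma$ of codimension at most $3|\chi|$.
\end{Theorem}

\section{Proof Plan}
Besides Theorem~\ref{Angle_Theorem}, we need a construction and an estimate in the opposite direction.

\begin{Proposition}\label{Example_Prop}
For $g\ge3$ there is a $1$-system of $4g^2-3$ curves on $S_g$. Its members represent distinct nonzero classes in $H_1(S_g;\Z/2)$.
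\end{Proposition}

\begin{Proposition}\label{Negative_Prop}
Suppose that $S$ has genus $g$ and at least one puncture, and put $r=\lfloor\frac32|\chi|\rfloor$. Let $\Gamma$ be a finite $1$-system on $S$. For every hyperbolic metric, the angle form is negative semidefinite on a subspace of $\R^\Gamma$ of codimension at most $g^2+r(r+1)$.
\end{Proposition}

The two halves of the argument are independent:
\begin{align*}
\text{Proposition~\ref{Example_Prop}}&\Rightarrow\text{lower bound},\\
\text{Theorem~\ref{Angle_Theorem}}+\text{Proposition~\ref{Negative_Prop}}&\Rightarrow\text{upper bound}.
\end{align*}

\begin{proof}[Proof of Theorem~\ref{Main_Theorem} from Theorem~\ref{Angle_Theorem} and the propositions]
Only the upper bound needs an argument. First let $\Gamma$ be a finite $1$-system on a punctured surface, and use the metric of Theorem~\ref{Angle_Theorem}. A subspace on which $B$ is positive definite meets a subspace on which it is negative semidefinite only in $0$. Their codimensions therefore add up to at least $|\Gamma|$, so
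\begin{equation}\label{General_Bound}
|\Gamma|\le 3|\chi|+g^2+r(r+1).
\end{equation}

Now let $\Gamma$ be a finite $1$-system on $S_g$. Realize it by geodesics, which pairwise meet at most once \cite[Chapter~1]{Farb}, and remove a point lying on none of them. We obtain a $1$-system of the same size on a surface with $|\chi|=2g-1$ and $r=3g-2$. By \eqref{General_Bound},
\[
|\Gamma|\le(6g-3)+g^2+(3g-2)(3g-1)=10g^2-3g-1.\qedhere
\]
\end{proof}

\section{Helpful Lemmas}
We collect three elementary facts. The first is a skew-symmetric version of the device of squaring inner products, familiar from Gerzon's bound on equiangular lines \cite{Lemmens}.

\begin{Lemma}\label{Square_Lemma}
Let $A$ be a real skew-symmetric matrix of rank at most $2r$, indexed by a finite set $\Gamma$. The quadratic form
\[
Q(c)=\sum_{\gamma,\delta}c_\gamma c_\delta A(\gamma,\delta)^2
\]
on $\R^\Gamma$ is nonpositive on a subspace of codimension at most $r^2$, and nonnegative on a subspace of codimension at most $r(r+1)$.
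\end{Lemma}
\begin{proof}
By the normal form for skew-symmetric forms, there are functions $z_1,\dots,z_r\colon\Gamma\to\mathbb C$ such that $A$ is the imaginary part of
$h(\gamma,\delta)=\sum_k\overline{z_k(\gamma)}z_k(\delta)$.
Since $2(\operatorname{Im}h)^2=|h|^2-\operatorname{Re}(h^2)$, we have
\[
2Q(c)=\sum_{k,l}\Big|\sum_\gamma c_\gamma z_k(\gamma)\overline{z_l(\gamma)}\Big|^2-\sum_{k,l}\Big|\sum_\gamma c_\gamma z_k(\gamma)z_l(\gamma)\Big|^2.
\]
The inner sums in the first term form a Hermitian $r\times r$ matrix, whose vanishing amounts to $r^2$ real linear conditions on $c$. Those in the second form a complex symmetric matrix, whose vanishing amounts to $r(r+1)$ real linear conditions.
\end{proof}

\begin{Lemma}\label{Cross_Ratio}
Consider two geodesics in the upper half-plane, with endpoints $X,Y$ and $X',Y'$, all four distinct. Put
\[
\rho=\frac{(X-X')(Y-Y')}{(X-Y)(X'-Y')}.
\]
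The geodesics cross if and only if $0<\rho<1$, and then their angle $\theta$ satisfies $\sin^2\theta=4\rho(1-\rho)$.
\end{Lemma}
\begin{proof}
By M\"obius invariance we may take $X=\infty$ and $Y=0$, so that $\rho=Y'/(Y'-X')$. The geodesics cross exactly when $X'Y'<0$, that is, when $0<\rho<1$. The second geodesic is then a semicircle of radius $|Y'-X'|/2$, and it meets the imaginary axis at height $\sqrt{-X'Y'}$. The height divided by the radius is $\sin\theta$.
\end{proof}

\begin{Lemma}\label{Scaling_Lemma}
Let $E_1\supset E_2\supset\dots\supset E_{M+1}=0$ be finite-dimensional real vector spaces. For small $t>0$, let $B_t$ be a symmetric bilinear form on $E_1$. Suppose that, as $t\to0$:
\begin{enumerate}
\item $B_t(c,d)=O(t^{\max\{m,m'\}})$ for $c\in E_m$ and $d\in E_{m'}$, and
\item on $E_m$, the forms $t^{-m}B_t$ converge to a form $Q_m$ such that $Q_m(c,c)>0$ for all $c\in E_m\ssm E_{m+1}$.
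\end{enumerate}
Then $B_t$ is positive definite for all sufficiently small $t$.
\end{Lemma}
\begin{proof}
Write $E_m=F_m\oplus E_{m+1}$. Let $D_t$ be the automorphism of $E_1=\bigoplus_m F_m$ that multiplies $F_m$ by $t^{-m/2}$. By (1), the off-diagonal blocks of $B_t(D_t\,\cdot\,,D_t\,\cdot\,)$ tend to zero. By (2), its diagonal blocks tend to positive definite forms. Positive definiteness is an open condition.
\end{proof}

\section{Examples}
Here we prove Proposition~\ref{Example_Prop}. We fold $S_g$ onto a projective plane with $g$ holes, and look for curves that project injectively to lines. The closest earlier examples that we know are those of Chen \cite{Chen}, on projective planes with punctures and cross-caps.

Choose points $p_1,\dots,p_g$ on the unit sphere $\Sph$, any three of which are linearly independent. Let $D_j$ be the open disk of radius $\eps$ about $p_j$. The number $\eps>0$ will be taken sufficiently small after all other choices have been made. Set
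\[
\Sigma=\Sph\ssm\bigcup_j(D_j\cup -D_j),
\]
and identify each point $q\in\del\Sigma$ with $-q$. The antipodal map reverses the orientation of $\Sigma$, and hence that of $\del\Sigma$. The quotient is therefore a closed orientable surface. Its Euler characteristic is $2-2g$, so we take it as our model of $S_g$.

The projection from $\Sph$ to the projective plane $P$ induces a map $f\colon S_g\to P$. Write $[p_j]$ for the image of $p_j$ in $P$. Our family consists of three kinds of curves.

\medskip\noindent\emph{Meridians.}
Let $\mu_j$ be the image of $\del D_j$ in $S_g$. There are $g$ of these curves.

\medskip\noindent\emph{Tangent curves.}
Fix $j$. Through each of the $2g-2$ points $\pm p_i$ with $i\ne j$, draw the half great circle from $p_j$ to $-p_j$. These half circles are distinct, and they cut $\Sph$ into $2g-2$ lunes. Through the interior of each lune choose a half great circle
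\[
h=\{\cos\tau\;p_j+\sin\tau\;v:0\le\tau\le\pi\},\qquad v\perp p_j,\quad |v|=1,
\]
in such a way that no two of the chosen ones lie on the same great circle. Tilt $h$ in both directions by setting
\begin{align*}
q^\pm&=\cos\eps\;p_j\pm\sin\eps\;(p_j\times v),\\
h^\pm&=\{\cos\tau\;q^\pm+\sin\tau\;v:0\le\tau\le\pi\}.
\end{align*}
Along $h^\pm$, the inner product with $p_j$ is $\cos\tau\cos\eps$. Thus $h^\pm$ joins a point of $\del D_j$ to its antipode, and otherwise avoids the closed disks $\pm\overline{D}_j$. For small $\eps$ it avoids the other closed disks too. It therefore closes up to a simple closed curve $\gamma_h^\pm$ on $S_g$, which we call a \emph{tangent curve of type $j$}.

There are $2g(2g-2)$ tangent curves. The map $f$ takes each of them bijectively onto a line in $P$, and for small $\eps$ these lines are all different.

\medskip\noindent\emph{Doubled segments.}
The three lines joining $[p_1],[p_2],[p_3]$ cut $P$ into four convex triangles, with six sides in total. Insert $[p_4],\dots,[p_g]$ one at a time. Each lies in the interior of a triangle, and we join it to the three vertices of that triangle. This produces $3g-3$ segments with disjoint interiors. For small $\eps$, the line containing a segment $\sigma$ meets only the two closed disks centered at the ends of $\sigma$. The preimage $\delta_\sigma=f^{-1}(\sigma)$ then consists of two arcs with common endpoints, and is a simple closed curve.

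\medskip
Let $\Gamma$ be the family of all these curves. Its size is
\[
g+2g(2g-2)+(3g-3)=4g^2-3.
\]

\begin{Lemma}\label{Example_Once}
Any two members of $\Gamma$ meet in at most one point.
\end{Lemma}
\begin{proof}
The meridians are pairwise disjoint, and so are the doubled segments. A tangent curve of type $j$ crosses $\mu_j$ once and misses the other meridians. If $\sigma$ joins $[p_i]$ to $[p_j]$, then $\delta_\sigma$ crosses each of $\mu_i,\mu_j$ once and misses the other meridians.

Let $\gamma$ be a tangent curve, and let $\delta$ be another tangent curve or a doubled segment. Then $f(\delta)$ lies in a line different from $f(\gamma)$. For a doubled segment this holds because $f(\gamma)$ contains none of the points $[p_i]$. Two lines meet once, and $f$ is injective on $\gamma$, so $|\gamma\cap\delta|\le1$.
\end{proof}

\begin{Lemma}\label{Example_Distinct}
The members of $\Gamma$ represent distinct nonzero classes in $H_1(S_g;\Z/2)$.
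\end{Lemma}
\begin{proof}
All classes and intersection numbers are taken modulo $2$.

\smallskip\noindent\emph{Step 1.}
Pairing with the tangent curves shows that the classes $[\mu_j]$ are linearly independent. Pairing with the meridians shows that the remaining classes are nonzero. It also tells the three kinds of curves apart, and it recovers the type of a tangent curve and the endpoints of a segment.

\smallskip\noindent\emph{Step 2.}
Suppose that two segments $\sigma\ne\sigma'$ have the same endpoints. Then together they form the line through two of $[p_1],[p_2],[p_3]$, say the first two. Let $\gamma$ be a tangent curve of type $3$. The line $f(\gamma)$ crosses $\sigma\cup\sigma'$ once, outside all the closed disks. Hence $\gamma\cdot\delta_\sigma\ne\gamma\cdot\delta_{\sigma'}$.

\smallskip\noindent\emph{Step 3.}
Let $h\ne h'$ be two of the half circles chosen for the index $j$. A rotation about the axis through $p_j$, by an angle less than $\pi$, takes $h$ to $h'$ and $h^+$ to $h'^+$. The lune swept out by $h$ contains at least one of the points $\pm p_i$ with $i\ne j$, and it contains no antipodal pair of them. Let $I\ne\emptyset$ be the set of indices $i$ that occur.

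The arc $h^+$ meets each circle of latitude about $p_j$ at most once, so it sweeps out an embedded strip. The two ends of this strip are antipodal arcs, which are identified in $S_g$. For small $\eps$, the strip contains one of the disks $\pm D_i$ for each $i\in I$, and misses all the other disks. Its part in $\Sigma$ gives the relation
\[
[\gamma_h^+]+[\gamma_{h'}^+]=\sum_{i\in I}[\mu_i]\ne0.
\]
The same relation holds for $\gamma_h^-$ and $\gamma_{h'}^-$.

\smallskip\noindent\emph{Step 4.}
The curves $\gamma_h^+$ and $\gamma_h^-$ cross once, at $v$. Since $j\notin I$, Step 3 gives $\gamma_h^+\cdot\gamma_{h'}^-=1$ for all $h,h'$ chosen for $j$. On an orientable surface every class has self-intersection $0$, so $[\gamma_h^+]\ne[\gamma_{h'}^-]$.
\end{proof}

Lemmas~\ref{Example_Once} and~\ref{Example_Distinct} prove Proposition~\ref{Example_Prop}.

\section{Trees and Theorem~\ref{Angle_Theorem}}
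Let $S$ and $\Gamma$ be as in Theorem~\ref{Angle_Theorem}. We will stretch $S$ along a trivalent graph, using a small parameter $t$. Two curves that run together along $n$ edges and exchange sides will then cross at an angle with $\sin^2\theta$ of order $t^n$. We will see that the first nonzero term of $B(c,c)$, as a series in $t$, is a sum of squares.

Fix an ideal triangulation of $S$, and let $G$ be its dual graph. This is a trivalent deformation retract of $S$ with $3|\chi|$ edges. The group $\Pi=\pi_1(S)$ acts freely on its universal cover, a tree $\mc T$.

For $0<t<\frac1{10}$, take a geodesic tripod in $\Hy$ with angles $2\pi/3$ and legs of length $\frac12\log(1/t)$. Draw the perpendicular to each leg at its free end. The legs are longer than the inradius $\frac12\log3$ of an ideal triangle, so these three geodesics are at positive distance from one another. Replace each triangle of the triangulation by a copy of the region that they bound, and glue the copies so that the ends of the legs match. Because the sides are a definite distance apart, the resulting hyperbolic metric on $S$ is complete and has no cusps. Let $B_t$ be its angle form. In this metric $\mc T$ is embedded in $\Hy$, with geodesic edges of length $\log(1/t)$ meeting at angles $2\pi/3$.

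\begin{Definition}
A \emph{segment} is an embedded finite path $u$ in $\mc T$ with $|u|\ge1$ edges. An \emph{axis} of $\gamma\in\Gamma$ is a bi-infinite lift to $\mc T$ of the cyclically reduced loop in $G$ homotopic to $\gamma$. Segments and axes are regarded as subsets of $\mc T$.

For $c\in\R^\Gamma$ and an axis $\ell$ of $\gamma$, put $c_\ell=c_\gamma$. For a segment $u$, put
\[
c(u)=\sum_{\ell\supset u}c_\ell,
\]
where $\ell$ ranges over the axes of all members of $\Gamma$.
\end{Definition}

Our curves are primitive and pairwise non-homotopic, so each axis belongs to only one of them. Every edge lies on finitely many axes. Hence $c(u)$ is a finite sum, and it depends only on the $\Pi$-orbit of $u$.

Distinct axes cannot share a ray, since $\Pi$ acts freely. If they share a vertex, then they share an edge, since $\mc T$ is trivalent. So two distinct axes are either disjoint or meet in a segment. There are finitely many $\Pi$-orbits of pairs of axes that meet. In particular, a sufficiently long segment lies on at most one axis.

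Let $\hat\ell$ be the geodesic of $\Hy$ with the same endpoints at infinity as the axis $\ell$. These geodesics are the lifts of the geodesic representatives of $\Gamma$. If $\ell$ and $\ell'$ are disjoint, then so are $\hat\ell$ and $\hat\ell'$. Indeed, they are separated by the perpendicular bisector of any edge on the shortest path from $\ell$ to $\ell'$.

\subsection{A filtration}
Give each segment an arbitrary orientation. Record left turns in $\mc T$ by $+1$ and right turns by $-1$. For signs $a,b$, let $u^{ab}$ be the segment obtained from $u$ by adding one edge at each end, making the turn $a$ at the initial vertex and the turn $b$ at the terminal vertex. Both turns are read while moving \emph{away} from $u$. Looking at these four extensions is a standard idea in combinatorics on words, where it underlies the theory of bispecial factors \cite{Cassaigne}.

For $m\ge1$, let $\mc U_m$ be a set of representatives for the finitely many $\Pi$-orbits of segments with $m$ edges, and define
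\[
E_m=\{c\in\R^\Gamma: c(w)=0\text{ for every segment $w$ with }|w|\le m+1\}.
\]

\begin{Lemma}\label{Filtration_Lemma}
The spaces $E_1\supset E_2\supset\cdots$ have the following properties.
\begin{enumerate}
\item $E_1$ has codimension at most $3|\chi|$, and $E_m=0$ for large $m$.
\item If $c\in E_m$ and $|u|=m$, then
\[
c(u^{++})=c(u^{--})=-c(u^{+-})=-c(u^{-+}).
\]
\item If $c\in E_m\ssm E_{m+1}$, then $c(u^{++})\ne0$ for some $u\in\mc U_m$.
\end{enumerate}
\end{Lemma}
\begin{proof}
If $e_1,e_2,e_3$ are the edges at a vertex, then
\[
2c(e_1\cup e_2)=c(e_1)+c(e_2)-c(e_3).
\]
So $E_1$ is defined by the equations $c(e)=0$, one for each edge of $G$. If $w$ is a sufficiently long segment of an axis of $\gamma$, then $c(w)=c_\gamma$. This proves (1).

Each of $c(u^{a+})+c(u^{a-})$ and $c(u^{+b})+c(u^{-b})$ is the value of $c$ on a segment with $m+1$ edges, and so vanishes. This proves (2). Every segment with $m+2$ edges is a translate of some $u^{ab}$ with $u\in\mc U_m$, so (3) follows from (2).
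\end{proof}

\subsection{Expanding the angles}
To an oriented edge $e$ of $\mc T$ we attach a \emph{chart}. This is the orientation-preserving isometry from $\Hy$ to the upper half-plane that sends the initial vertex of $e$ to $i/t$ and its terminal vertex to $i$. In this chart, the edge that follows $e$ after the turn $a=\pm1$ points towards $a/\sqrt3$. The change from the chart of that edge to the chart of $e$ is
\[
M_a(z)=\frac{a+\sqrt3\,tz}{\sqrt3-atz},
\]
which is $z\mapsto tz$ followed by the rotation about $i$ taking $0$ to $a/\sqrt3$. The change between the charts of the two orientations of one edge is $z\mapsto-1/(tz)$. We will use the identity
\begin{equation}\label{Difference}
M_a(z)-M_a(z')=\frac{4t\,(z-z')}{(\sqrt3-atz)(\sqrt3-atz')}.
\end{equation}

\begin{Lemma}\label{Ray_Lemma}
Consider a ray in $\mc T$ that starts with the edge $e$ and makes the turns $a_0,a_1,a_2,\dots$. In the chart of $e$, its endpoint is given by a convergent power series $\sum_{k\ge0}\xi_kt^k$. Here $\xi_0=a_0/\sqrt3$, and $\xi_k$ depends only on $a_0,\dots,a_k$.
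\end{Lemma}
\begin{proof}
The endpoint is the limit of the vertices $M_{a_0}\circ\dots\circ M_{a_k}(i)$. Allow $t$ to be complex with $|t|<\frac1{10}$. Each $M_a$ maps the closed unit disk into itself, and by \eqref{Difference} it is $2|t|$-Lipschitz there. So the limit is uniform in $t$, and hence holomorphic. Its value at $t=0$ is $a_0/\sqrt3$. If two rays make the same turns $a_0,\dots,a_k$, then their limits differ by $O(t^{k+1})$.
\end{proof}

Let $u$ be a segment with consecutive oriented edges $e_1,\dots,e_n$, and let $\ell\supset u$ be an axis. Write $y=\sum y_kt^k$ for its forward endpoint in the chart of $e_n$. Write $x=\sum x_kt^k$ for its backward endpoint in the chart of the reverse of $e_1$. For a second axis $\ell'\supset u$ we use the notation $x',y'$.

\begin{Lemma}\label{Angle_Lemma}
For all sufficiently small $t$, the following holds. Suppose that $\ell\cap\ell'=u$, that $|u|=n$, and that $\ell\supset u^{ab}$. Then $\hat\ell$ and $\hat\ell'$ cross if and only if $a=b$. In that case their angle satisfies
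\[
\sin^2\theta=\sum_{j\ge0}C_j\,t^{n+j},\qquad C_0=4\left(\tfrac43\right)^n.
\]
Each $C_j$ is given by a polynomial in the variables $x_k,y_k,x'_k,y'_k$ that depends only on $u$ and $j$. In every monomial of this polynomial, the subscripts of the factors add up to at most $j$.
\end{Lemma}
\begin{proof}
In the chart of $e_1$, the endpoints of $\ell$ are $X=-1/(tx)$ and $Y=M(y)$. Here $M$ is the composition of the $n-1$ maps $M_{\pm1}$ given by the turns inside $u$. The same formulas give the endpoints $X',Y'$ of $\ell'$. The cross-ratio in Lemma~\ref{Cross_Ratio} is therefore
\[
\rho=\frac{t\,(x-x')(Y-Y')}{(1+txY)(1+tx'Y')}.
\]
Applying \eqref{Difference} $n-1$ times gives
\[
\rho=t^n(x-x')(y-y')\,U(t,x,y,x',y'),
\]
where $U$ is a rational function depending only on $u$. At $t=0$, every denominator occurring in $U$ is a nonzero constant. So the Taylor coefficients of $U$ in its first variable are polynomials in the other four, and the constant term is $(4/3)^{n-1}$.

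The two axes make opposite turns at each end of $u$. By Lemma~\ref{Ray_Lemma}, we have $(x-x')(y-y')=\frac43ab+O(t)$, and hence
\[
\rho=ab\left(\tfrac43\right)^nt^n+O(t^{n+1}).
\]
Lemma~\ref{Cross_Ratio} now gives the crossing criterion and the value of $C_0$. One bound on $t$ suffices for all pairs, because there are finitely many orbits of them.

Finally, $t^{-n}\cdot4\rho(1-\rho)$ is also a power series in $t$ whose coefficients are polynomials in $x,y,x',y'$. Substituting the series for these four quantities gives the description of $C_j$, since a factor with subscript $k$ comes with $t^k$.
\end{proof}

\subsection{The leading term}
\begin{proof}[Proof of Theorem~\ref{Angle_Theorem}]
We check that $B_t$ and the spaces $E_m$ satisfy the hypotheses of Lemma~\ref{Scaling_Lemma}.

The geodesics in $\Gamma$ are simple. So the triples $(\gamma,\delta,p)$ with $\gamma\ne\delta$ and $p\in\gamma\cap\delta$ correspond bijectively to the $\Pi$-orbits of ordered pairs $(\ell,\ell')$ for which $\hat\ell$ crosses $\hat\ell'$. We sort these pairs by the segment $u=\ell\cap\ell'$. The stabilizer of $u$ is trivial, since it fixes the midpoint of $u$. By Lemma~\ref{Angle_Lemma}, for small $t$ we have
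\begin{equation}\label{Expansion}
B_t(c,d)=\sum_{n\ge1}\ \sum_{u\in\mc U_n}\ \sum_{(w,w')}\ \sum_{\ell\supset w}\ \sum_{\ell'\supset w'}c_\ell\,d_{\ell'}\sin^2\theta(\hat\ell,\hat\ell'),
\end{equation}
where $(w,w')$ takes the two values $(u^{++},u^{--})$ and $(u^{--},u^{++})$. The sum has finitely many terms.

Let $c\in E_m$ and $d\in E_{m'}$. Fix $u\in\mc U_n$, one of the two pairs $(w,w')$, and a monomial of $C_j$. Write this monomial as $F(\ell)F'(\ell')$, where $F$ is the product of the unprimed factors and $F'$ is the product of the primed ones. Let $s$ and $s'$ be the sums of the subscripts in $F$ and $F'$, so that $s+s'\le j$. The monomial contributes to \eqref{Expansion} a constant multiple of
\[
t^{n+j}\Big(\sum_{\ell\supset w}c_\ell F(\ell)\Big)\Big(\sum_{\ell'\supset w'}d_{\ell'}F'(\ell')\Big).
\]

For axes containing $w$, the numbers $x_0$ and $y_0$ are fixed. By Lemma~\ref{Ray_Lemma}, $x_k$ is determined by the $k$ edges of $\ell$ that precede $w$, and $y_k$ by the $k$ edges that follow $w$. So there are $k_1,k_2\ge0$ with $k_1+k_2\le s$ such that $F(\ell)$ depends only on the segment $v\subset\ell$ that extends $w$ by $k_1$ edges backward and $k_2$ edges forward. Grouping the axes by $v$ shows that the first bracket is a linear combination of numbers $c(v)$ with $|v|\le n+2+s$. Since $c\in E_m$, it vanishes unless $s\ge m-n$. The same reasoning applies to the second bracket. A nonzero contribution therefore requires
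\begin{equation}\label{Orders}
s\ge m-n,\qquad s'\ge m'-n,\qquad s+s'\le j.
\end{equation}
As $s,s'\ge0$, this gives $n+j\ge\max\{m,m'\}$. This is hypothesis (1).

Now let $m=m'$, and consider a nonzero contribution to the coefficient of $t^m$. Then $j=m-n$, and \eqref{Orders} gives $2j\le j$. Hence $j=0$ and $n=m$. Using the value of $C_0$ and Lemma~\ref{Filtration_Lemma}(2), we obtain
\begin{align*}
\lim_{t\to0}t^{-m}B_t(c,d)
&=4\left(\tfrac43\right)^m\sum_{u\in\mc U_m}\big(c(u^{++})d(u^{--})+c(u^{--})d(u^{++})\big)\\
&=8\left(\tfrac43\right)^m\sum_{u\in\mc U_m}c(u^{++})\,d(u^{++}).
\end{align*}
By Lemma~\ref{Filtration_Lemma}(3), this is positive when $c=d\in E_m\ssm E_{m+1}$. This is hypothesis (2).

Thus $B_t$ is positive definite on $E_1$ for small $t$. By Lemma~\ref{Filtration_Lemma}(1), this subspace has codimension at most $3|\chi|$.
\end{proof}

\section{Signs, cosines, and Proposition~\ref{Negative_Prop}}
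Let $S$ and $\Gamma$ be as in Proposition~\ref{Negative_Prop}. Fix a hyperbolic metric, realize the curves by geodesics, and orient them arbitrarily. For $\gamma\ne\delta$ and $p\in\gamma\cap\delta$, let $\theta_p\in(0,\pi)$ be the angle between the tangent vectors. Put $\eps_p=1$ if $\delta$ crosses $\gamma$ from right to left at $p$, and $\eps_p=-1$ otherwise. Define
\[
\Omega(\gamma,\delta)=\sum_{p\in\gamma\cap\delta}\eps_p,\qquad
T(\gamma,\delta)=\sum_{p\in\gamma\cap\delta}\eps_p\cos\theta_p,
\]
and let both matrices vanish on the diagonal. They are skew-symmetric. The matrix $\Omega$ records algebraic intersection numbers, so its rank is at most $2g$.

The matrix $T$ is the one in Wolpert's cosine formula \cite{Wolpert}, and Goldman \cite{Goldman} interprets it as an intersection pairing with twisted coefficients. The next lemma is a known consequence of that interpretation. We include a direct proof.

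\begin{Lemma}\label{Cosine_Lemma}
The rank of $T$ is at most $3|\chi|$.
\end{Lemma}
\begin{proof}
View $\Hy$ as a sheet of the hyperboloid in Minkowski space $\R^{2,1}$, on which $\Pi=\pi_1(S)$ acts linearly. A geodesic of $\Hy$ has two opposite unit normals in $\R^{2,1}$, one pointing to each side. If two oriented geodesics cross at angle $\theta$, then their left normals have inner product $\cos\theta$.

Let $Z$ be the space of maps $z\colon\Pi\to\R^{2,1}$ satisfying $z(\phi\psi)=z(\phi)+\phi z(\psi)$. Since $\Pi$ is free of rank $|\chi|+1$, we have $\dim Z=3|\chi|+3$. The maps $\phi\mapsto\phi v-v$ with $v\in\R^{2,1}$ form a subspace $Z_0$. It has dimension $3$, because a non-elementary Fuchsian group fixes no nonzero vector. Hence $\dim Z/Z_0=3|\chi|$.

Fix $\gamma\in\Gamma$, and let $q,q'\in\Hy$ lie on no lift of $\gamma$. For each lift separating $q$ from $q'$, take the unit normal pointing to the side of $q'$. Let $V(q,q')$ be the sum of these normals. Then
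\[
V(q,q'')=V(q,q')+V(q',q''),\qquad V(\phi q,\phi q')=\phi V(q,q').
\]
It follows that $\phi\mapsto V(q,\phi q)$ belongs to $Z$, and that its class $z_\gamma\in Z/Z_0$ does not depend on $q$.

For $\delta\in\Gamma$, choose a lift $\tilde\delta$, with left normal $n_\delta$. Let $\phi_\delta$ be the generator of its stabilizer that translates in the positive direction. Since $\phi_\delta$ fixes $n_\delta$, the formula
\[
\lambda_\delta(z)=\langle z(\phi_\delta),n_\delta\rangle
\]
defines a linear functional on $Z/Z_0$.

We claim that $\lambda_\delta(z_\gamma)=T(\gamma,\delta)$. If $\gamma\ne\delta$, take $q$ on $\tilde\delta$. The lifts of $\gamma$ separating $q$ from $\phi_\delta q$ correspond to the points $p\in\gamma\cap\delta$, and each contributes $\eps_p\cos\theta_p$. If $\gamma=\delta$, take $q$ very close to $\tilde\delta$. Since $\delta$ is simple, no lift separates $q$ from $\phi_\delta q$, and both sides are zero. Thus $T$ factors through a space of dimension $3|\chi|$.
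\end{proof}

\begin{proof}[Proof of Proposition~\ref{Negative_Prop}]
Geodesics are in minimal position, so each sum defining $\Omega$ or $T$ has at most one term. This is the only use of the assumption that $\Gamma$ is a $1$-system. Since $\sin^2\theta_p=\eps_p^2-(\eps_p\cos\theta_p)^2$, we get
\[
B(c,c)=\sum_{\gamma,\delta}c_\gamma c_\delta\,\Omega(\gamma,\delta)^2-\sum_{\gamma,\delta}c_\gamma c_\delta\,T(\gamma,\delta)^2.
\]
By Lemma~\ref{Square_Lemma}, the first sum is nonpositive on a subspace of codimension at most $g^2$. The rank of $T$ is even, so by Lemma~\ref{Cosine_Lemma} it is at most $2r$. By Lemma~\ref{Square_Lemma} again, the second sum is nonnegative on a subspace of codimension at most $r(r+1)$. On the intersection of these two subspaces, $B(c,c)\le0$.
\end{proof}

\section{Discussion and Corollaries}
The upper bound of \cite{AG} is stated in terms of $\chi$. In that form, our argument replaces its leading coefficient $2016$ by $\frac52$. For comparison, the exact leading coefficient for arcs is $2$.

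\begin{Corollary}
If $S$ has at least one puncture, then
\[
N_1(S)\le\tfrac52|\chi|^2+5|\chi|.
\]
\end{Corollary}
\begin{proof}
Substitute $g\le\frac12(|\chi|+1)$ and $r\le\frac32|\chi|$ in \eqref{General_Bound}. This gives $N_1(S)\le\frac52|\chi|^2+5|\chi|+\frac14$. The last term can be dropped, because all the other terms are multiples of $\frac12$.
\end{proof}

\subsection{Sharpness of Theorems~\ref{Main_Theorem} and~\ref{Angle_Theorem}}
The lower bound in Theorem~\ref{Main_Theorem} needs $g\ge3$. In genus $2$ the formula would give $13$, whereas $N_1(S_2)=12$. In genus $3$ the theorem gives $33\le N_1(S_3)\le80$, while the upper bound of \cite{Malestein} is $126$.

The codimension in Theorem~\ref{Angle_Theorem} has the right order. If $S$ has genus $g$ and $n$ punctures, then a pants decomposition has $3g-3+n$ curves, and its angle form is zero for every metric.

\subsection{Further Questions}
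\begin{Question}
Is $N_1(S_g)=4g^2-3$ for all $g\ge3$? Does $N_1(S_g)/g^2$ at least converge to $4$?
\end{Question}

On the closed non-orientable surface of genus $c$, Chen \cite{Chen} constructs $1$-systems of size $2c^2-6c+5$. Our upper bound does not apply there, since the signs $\eps_p$ require an orientation.

\begin{Question}
Does every $1$-system on a surface, orientable or not, have at most $2|\chi|^2+O(|\chi|)$ members? Chen's examples show that the coefficient $2$ would be optimal.
\end{Question}

\begin{Question}
Does the conclusion of Theorem~\ref{Angle_Theorem} hold for every hyperbolic metric, perhaps with a larger codimension that is still $O(|\chi|)$?
\end{Question}

\begin{thebibliography}{99}
\bibitem{ABG} T.~Aougab, I.~Biringer and J.~Gaster, \emph{Packing curves on surfaces with few intersections}, arXiv:1610.06514.

\bibitem{AG} T.~Aougab and J.~Gaster, \emph{From arcs to curves: quadratic growth of $1$-systems}, arXiv:2508.05555, version of November 2026.

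\bibitem{BarNatan} A.~Bar-Natan, \emph{Arcs on punctured disks intersecting at most twice with endpoints on the boundary}, arXiv:1708.06402.

\bibitem{Cassaigne} J.~Cassaigne, \emph{Complexit\'e et facteurs sp\'eciaux}, Bull. Belg. Math. Soc. Simon Stevin \textbf{4} (1997), 67--88.

\bibitem{Chen} X.~Chen, \emph{Systems of curves on non-orientable surfaces}, arXiv:2408.00369.

\bibitem{Farb} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{Goldman} W.~M.~Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. \textbf{85} (1986), 263--302.

\bibitem{Greene} J.~E.~Greene, \emph{On curves intersecting at most once}, arXiv:1807.05658.

\bibitem{Juvan} M.~Juvan, A.~Malni\v{c} and B.~Mohar, \emph{Systems of curves on surfaces}, J. Combin. Theory Ser. B \textbf{68} (1996), 7--22.

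\bibitem{Lemmens} P.~W.~H.~Lemmens and J.~J.~Seidel, \emph{Equiangular lines}, J. Algebra \textbf{24} (1973), 494--512.

\bibitem{Malestein} J.~Malestein, I.~Rivin and L.~Theran, \emph{Topological designs}, Geom. Dedicata \textbf{168} (2014), 221--233.

\bibitem{Przytycki} P.~Przytycki, \emph{Arcs intersecting at most once}, Geom. Funct. Anal. \textbf{25} (2015), 658--670.

\bibitem{Smith} C.~Smith and P.~Przytycki, \emph{Arcs on spheres intersecting twice}, Indiana Univ. Math. J. \textbf{68} (2019).

\bibitem{Wolpert} S.~Wolpert, \emph{On the symplectic geometry of deformations of a hyperbolic surface}, Ann. of Math. \textbf{117} (1983), 207--234.

\bibitem{Zhai} Z.~Zhai, \emph{A saturated $1$-system of curves on the surface of genus $3$}, arXiv:2310.10814.
\end{thebibliography}
\end{document}
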